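# Symbol Error Rates of the Maximum-Likelihood Detector: Sharp Convexity Thresholds in Every Dimension and Applications

Claude

*Autonomous unpublished manuscript*

*Abstract* – In the AWGN channel, the symbol error rate (SER) of the maximum-likelihood detector is known to be convex in the SNR for one- and two-dimensional constellations. In dimension $n>2$, convexity is known when the SNR exceeds $(n-2)/d_{\min}^2$. We show that both facts follow from a property that holds for every constellation at every SNR: the $\chi_n^2$ quantile of the conditional probability of correct decision is concave in the SNR. Consequently, a conditional SER is convex wherever it is at most $\Pr[\chi_n^2>n-2]$. This level exceeds $1/2$, does not involve the minimum distance, and is optimal in every dimension. The proof rests on a dimensional refinement of Ehrhard's inequality, obtained by comparison with off-center balls. The optimal levels for convexity in amplitude and in noise power are shown to be $1/2$ and $Q(\sqrt3)$. As applications, we find the exact error level below which fading cannot help, and we settle for the SER the conjecture of Loyka, Gagnon and Kostina that capacity-achieving codes have convex error rates. It is true under the maximal-error criterion and false under the average-error criterion.

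## I. INTRODUCTION

Power allocation, time sharing and precoder design all lead to optimization problems in which an error rate is the objective or a constraint. Such problems are much easier when the error rate is convex. Since the error rate of a coded system is rarely available in closed form, one needs convexity criteria that do not depend on a formula.

Binary detection was treated by Azizoglu [4]. For arbitrary constellations, Loyka, Kostina and Gagnon [1, Theorems 1 and 2] proved that the SER of the maximum-likelihood (ML) detector is convex in the SNR $\gamma$ if the dimensionality is $n\le2$, and also if $\gamma\ge(n+\sqrt{2n})/d_{\min}^2$. Here $d_{\min}$ is the least distance from a constellation point to the boundary of its decision region. They later relaxed the second condition to

$$\gamma\ge (n-2)/d_{\min}^2, \tag{1}$$

which is tight for spherical decision regions [2, Theorem 2]. To our knowledge, (1) is the best general criterion to date. Related results are the complete monotonicity of the SER for constellations of rank at most two [5] and its log-concavity in SNR [dB] for uniform grids [6].

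Condition (1) asks each decision region to contain a ball about as large as the noise sphere, which is far more than reliable detection requires. It was conjectured in [3], and again in [2], that all capacity-achieving codes nevertheless have convex error rates above their design SNR. Does a small error rate by itself imply convexity? If so, exactly how small must it be? Is there a property that holds in all dimensions with no restriction on the SNR? This paper answers these three questions.

The arguments in [1], [2] work ray by ray and apply to any star-shaped decision region. Ours uses the convexity of the region, starting from Ehrhard's inequality [7]. That inequality is dimension-free and yields the error level $1/2$, so it has to be refined to reach the optimal level. Other dimensional inequalities for Gaussian measure concern powers of the measure [9], [10] or symmetric sets [11]. Our method is indebted to Borell's heat-flow proof of Ehrhard's inequality [8] and to the concavity maximum principles of Korevaar and Kennington [12], [13]. The new step is to compare a convex set, all along the heat flow, with the off-center ball having the same Gaussian measure and second moment.

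Section II gives the model. Section III states the concavity theorem and derives the optimal convexity thresholds in SNR, amplitude and noise power. Section IV applies them to fading channels and capacity-achieving codes. The concavity theorem is proved in Appendix A.

## II. SYSTEM MODEL

The received vector is

$$\mathbf r=\mathbf s+\boldsymbol\xi,\qquad \boldsymbol\xi\sim\mathcal N(\mathbf 0,\sigma_0^2\mathbf I),$$

where $\mathbf s$ is one of $M\ge2$ distinct points $\mathbf s_1,\dots,\mathbf s_M\in\mathbb R^n$. We take $n\ge2$ and regard a one-dimensional constellation as a planar one. The SNR, amplitude and noise power are $\gamma=1/\sigma_0^2$, $A=\sqrt\gamma$ and $P_N=1/\gamma$. Normalizing the constellation only rescales $\gamma$, so no normalization is imposed until Section IV-B.

With the origin moved to $\mathbf s_i$, the ML decision region is

$$\Omega_i=\{\mathbf x:\ \mathbf x\cdot(\mathbf s_l-\mathbf s_i)\le\tfrac12|\mathbf s_l-\mathbf s_i|^2\ \text{ for all } l\}.$$

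This is a convex polyhedron whose boundary is at distance $d_{\min,i}>0$ from the origin. Let $\mu$ be the standard Gaussian measure on $\mathbb R^n$. The conditional probabilities of correct decision and of error, and the average SER, are

$$P_{ci}=\mu(\sqrt\gamma\,\Omega_i),\qquad P_{ei}=1-P_{ci},\qquad P_e=\sum_i\Pr[\mathbf s=\mathbf s_i]\,P_{ei}.$$

Each $P_{ei}$ decreases with $\gamma$. For any measurable set $E$, differentiating the noise density gives

$$\frac{d}{d\gamma}\mu(\sqrt\gamma E)=\frac1{2\gamma}\int_{\sqrt\gamma E}(n-|\mathbf z|^2)\,d\mu,\qquad \frac{d^2}{d\gamma^2}\mu(\sqrt\gamma E)=\frac1{4\gamma^2}\int_{\sqrt\gamma E}\big[(n-|\mathbf z|^2)^2-2n\big]d\mu. \tag{2}$$

Hence these derivatives converge whenever the indicator functions of the sets converge almost everywhere.

We write $\Phi$ and $\phi$ for the standard normal CDF and density, $Q=1-\Phi$, and $G_n$ and $g_n$ for the $\chi_n^2$ CDF and density. Thus $g_n'(t)/g_n(t)=(n-2-t)/(2t)$. The closed ball with center $\mathbf a$ and radius $R$ is $\mathbb B(\mathbf a,R)$.

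Three classical results will be used.

- *Ehrhard's inequality* [7]: for convex sets $K,L$ of positive measure and $0<t<1$,
$$\Phi^{-1}\big(\mu((1-t)K+tL)\big)\ge(1-t)\Phi^{-1}(\mu(K))+t\,\Phi^{-1}(\mu(L)).$$
- *Prékopa's theorem* [14]: marginals of log-concave functions are log-concave.
- *Gaussian isoperimetry* [15]: $\Phi^{-1}\big(\mu(K+\mathbb B(\mathbf 0,R))\big)\ge\Phi^{-1}(\mu(K))+R$.

## III. CONVEXITY OF THE SER IN SNR, AMPLITUDE AND NOISE POWER

### A. Convexity in the SNR

Define

$$\Lambda_i(\gamma)=G_n^{-1}\big(P_{ci}(\gamma)\big).$$

This is the squared radius of the centered ball that has the same Gaussian measure as $\sqrt\gamma\,\Omega_i$.

**Theorem 1:** For every constellation in $\mathbb R^n$ and every $i$, the function $\Lambda_i$ is concave on $0<\gamma<\infty$. Equivalently,

$$P_{ei}''\ \ge\ \frac{\Lambda_i-(n-2)}{2\Lambda_i\,g_n(\Lambda_i)}\,(P_{ei}')^2, \tag{3}$$

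where the derivatives are in $\gamma$.

**Proof:** see Appendix A.

Inequality (3) is sharp at every error level. Take $\mathbf s_1=\mathbf 0$, and let the other points form increasingly dense finite subsets of the sphere of radius 2. Then $\Omega_1$ tends to the unit ball, and by (2),

$$P_{c1}(\gamma)\to G_n(\gamma)\quad\text{together with the first two derivatives.} \tag{4}$$

In this limit $\Lambda_1(\gamma)=\gamma$, and (3) is an equality.

**Theorem 2:** $P_{ei}$ is convex in the SNR on the whole interval where

$$P_{ei}(\gamma)\le\varepsilon_n:=\Pr[\chi_n^2>n-2]. \tag{5}$$

For every $n\ge3$, the statement becomes false if $\varepsilon_n$ is replaced by a larger number.

**Proof:** Condition (5) says that $\Lambda_i\ge n-2$, so (3) gives $P_{ei}''\ge0$. Given $\varepsilon>\varepsilon_n$, choose $0<\gamma<n-2$ with $1-G_n(\gamma)<\varepsilon$. Since $G_n''(\gamma)>0$, the constellations in (4) eventually have $P_{e1}(\gamma)<\varepsilon$ and $P_{e1}''(\gamma)<0$. *Q.E.D.*

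Some values of the threshold are:

| $n$ | 2 | 3 | 4 | 8 | $\to\infty$ |
|---|---|---|---|---|---|
| $\varepsilon_n$ | 1 | 0.801 | 0.736 | 0.647 | 1/2 |

We always have $\varepsilon_n>1/2$, because the median of $\chi_n^2$ exceeds its mode.

The case $n=2$ recovers unconditional convexity in low dimensions. For $n\ge3$, the region $\Omega_i$ strictly contains $\mathbb B(\mathbf 0,d_{\min,i})$, so $\Lambda_i>\gamma d_{\min,i}^2$. The interval (5) is therefore strictly larger than (1) for every constellation.

Convexity of $\Omega_i$ is essential. Consider the star-shaped region formed by the unit ball together with the complement of a cone of measure $\eta$. Its error rate $\eta(1-G_n(\gamma))$ can be arbitrarily small, yet it is strictly concave for $\gamma<n-2$.

**Corollary 2.1:** If $\max_iP_{ei}(\gamma_0)\le\varepsilon_n$, then $P_e$ is convex for $\gamma\ge\gamma_0$. When the decision regions are congruent about their constellation points, as for binary linear codes with BPSK, it suffices that $P_e(\gamma_0)\le\varepsilon_n$.

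**Proof:** Average the convex functions $P_{ei}$.

**Corollary 2.2:** If $\Omega_i$ has $N_i\le M-1$ facets, then $P_{ei}$ is convex for $\gamma\ge 2\ln N_i/d_{\min,i}^2$, whatever the dimensionality.

**Proof:** By the union bound, $P_{ei}\le\frac12N_i\exp(-\gamma d_{\min,i}^2/2)\le\frac12$.

*Example:* a block of $n=1000$ BPSK symbols has $N_i=n$. Condition (1) requires $\gamma d_{\min}^2\ge998$, whereas Corollary 2.2 requires only $\gamma d_{\min}^2\ge13.9$.

### B. Convexity in Amplitude and Noise Power

The conditions in [1], [2] for these variables also require an SNR of order $n/d_{\min}^2$. Here the optimal error levels do not depend on $n$, and they follow directly from the classical inequalities. The first is a standard use of Ehrhard's inequality (cf. [16]). The second also uses the dilation bound of Landau and Shepp [17], which we rederive.

**Theorem 3:** For every constellation,

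a) $P_{ei}$ is convex in the amplitude $A$ wherever $P_{ei}\le1/2$;

b) $P_{ei}$ is convex in the noise power $P_N$ wherever $P_{ei}\le Q(\sqrt3)\approx0.0416$.

Neither level can be increased, for any $n\ge2$.

**Proof:** Write $f(A)=\mu(A\Omega_i)=\Phi(h(A))$. By Ehrhard's inequality $h$ is concave, so $f''\le-h\phi(h)h'^2$. This proves (a).

Suppose $h>0$. Every half-space containing $A\Omega_i$ has measure at least $\Phi(h)$, so $A\Omega_i\supseteq\mathbb B(\mathbf 0,h)$. Hence $(1+t)A\Omega_i\supseteq A\Omega_i+\mathbb B(\mathbf 0,th)$ for $t>0$, and isoperimetry gives $Ah'\ge h$. Therefore

$$\frac{d^2f}{dP_N^2}=\frac{A^4}{4}\,(A^2f''+3Af')\le\frac{A^5}{4}\,\phi(h)\,h'\,(3-h^2).$$

This proves (b). A binary constellation gives equality, so the level in (b) is optimal.

For optimality in (a), let $C$ be the planar wedge of half-angle $\theta<\pi/2$ about $\mathbf e_1$. The set $C-\mathbf e_1$ is the decision region of the origin in the constellation formed by the origin and its reflections in the two sides. For this region,

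$$f(0)=\frac\theta\pi,\qquad f''(0)=\int_C(z_1^2-1)\,d\mu=\frac{\sin2\theta}{2\pi}>0.$$

Thus $P_{ei}$ is strictly concave for small $A$, at error levels approaching $1/2$ as $\theta\to\pi/2$. The example embeds in any dimension $n\ge2$. *Q.E.D.*

## IV. APPLICATIONS

### A. Fading and Power/Time Sharing

Fading cannot reduce the SER when $n\le2$ [1, Theorem 16]. Convexity at high SNR is not enough to extend this to higher dimensions, since a fading channel also visits low SNRs. Theorem 1 covers those as well.

For $n\ge3$, let $t_n$ be the unique positive root of $G_n(t)=t\,g_n(t)$, and let $t_2=0$. Define $P_{ei}(0)$ by continuity. A bar denotes the mean over the fading.

**Theorem 4:** Let the instantaneous SNR have any distribution with mean $0<\bar\gamma<\infty$. If $P_{ei}(\bar\gamma)\le1-G_n(t_n)$, then

$$\overline{P_{ei}(\gamma)}\ge P_{ei}(\bar\gamma).$$

The level $1-G_n(t_n)$ is optimal in every dimension.

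**Proof:** The least concave majorant $\hat G_n$ of $G_n$ is increasing. It is linear on $[0,t_n]$ and equals $G_n$ on $[t_n,\infty)$. Applying Jensen's inequality to $\hat G_n$ and then to $\Lambda_i$,

$$\overline{P_{ci}(\gamma)}\le\overline{\hat G_n(\Lambda_i(\gamma))}\le\hat G_n(\Lambda_i(\bar\gamma)).$$

By hypothesis $\Lambda_i(\bar\gamma)\ge t_n$, so the right side is $P_{ci}(\bar\gamma)$.

For optimality, use the constellations in (4) with $0<\bar\gamma<t_n$, and let $\gamma$ take only the values $0$ and $t_n$. The mean probability of correct decision tends to $\hat G_n(\bar\gamma)>G_n(\bar\gamma)$. *Q.E.D.*

The level is about $0.60$ for $n=3$ and $0.46$ for $n=4$. Power/time sharing is the special case of a discrete SNR distribution.

### B. Capacity-Achieving Codes

Consider equiprobable codewords with $|\mathbf s_i|^2\le n$. A sequence of codes achieves capacity at $\gamma_0$ if its rate tends to $\frac12\log_2(1+\gamma_0)$ and its error probability at $\gamma_0$ tends to zero. The conjecture of [3] asserts that the error rates of any such code are convex for $\gamma\ge\gamma_0$. For the SER, the answer depends on which error probability is required to vanish.

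**Theorem 5:** Let $\gamma_0>0$.

a) If $\max_iP_{ei}(\gamma_0)\to0$ along a sequence of codes, then all but finitely many of them have $P_e$ convex in SNR, in amplitude and in noise power throughout $\gamma\ge\gamma_0$.

b) There is a sequence of codes with rate tending to capacity and $P_e(\gamma_0)\to0$ for which $P_e''(\gamma_0)<0$.

**Proof:** Part (a) follows from Theorems 2 and 3.

For (b), first take a cubic grid $\mathcal A\subset\mathbb R^3$ with $L^3$ points and spacing $2d$. Its SER is

$$P_{\mathcal A}(\gamma)=1-\big[1-2(1-1/L)\,Q(d\sqrt\gamma)\big]^3.$$

The function $[1-2Q(\sqrt t)]^3$ is $t^{3/2}$ times an analytic function that is positive at $0$, so its second derivative is positive for small $t>0$. We can therefore fix $d$ small, and then $L$ large, so that $P_{\mathcal A}''(\gamma_0)<0$.

Below capacity, the maximal error probability can be made exponentially small in the block length [18, Ch. 7]. Letting the gaps in rate and power shrink slowly, we obtain codes $\mathcal C_l\subset\mathbb R^l$ with rate tending to capacity, energies at most $l-2\sqrt l$, and maximal ML error probability $O(l^{-8})$ at $\gamma_0$. Choose $\mathcal C_l'\subset\mathcal C_l$ of size $\lceil|\mathcal C_l|/l\rceil$, and form

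$$\big(\mathcal C_l\times\{\mathbf 0\}\big)\ \cup\ \big(\mathcal C_l'\times\mathcal A\times\{l^{1/4}\}\big)\subset\mathbb R^{l+4}.$$

For large $l$ this code meets the power constraint, and its rate tends to capacity. It is a subset of the product of $\mathcal C_l$ with $\{\mathbf 0\}\cup(\mathcal A\times\{l^{1/4}\})$, so each of its decision regions contains the corresponding product region.

Consequently, a word of the first kind has error probability $O(l^{-8})$. The region of a word of the second kind lies in the cylinder over its decision region in $\mathcal A$, and differs from that cylinder by a set of probability $O(l^{-8})$.

The polynomial in the second formula of (2) has $L^2(\mu)$ norm $O(l)$. By Cauchy–Schwarz, a set of probability $O(l^{-8})$ contributes $O(l^{-3})$ to the second derivative. Words of the second kind make up a fraction $\eta_l\sim|\mathcal A|/l$ of the code. Hence $P_e(\gamma_0)=O(1/l)$, while

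$$P_e''(\gamma_0)=\eta_l\,P_{\mathcal A}''(\gamma_0)+O(l^{-3})<0$$

for large $l$. *Q.E.D.*

Expurgation always removes this obstruction. At most a fraction $2P_e(\gamma_0)$ of the codewords have $P_{ei}(\gamma_0)>1/2$. Deleting them enlarges the other decision regions, so Corollary 2.1 applies to the remaining code.

## V. CONCLUSIONS

On the $\chi_n^2$ quantile scale, the conditional probability of correct ML decision is concave in the SNR, for every constellation and at every SNR. This determines the exact error levels below which the conditional SER is convex and fading cannot help. The SER of reliable codes is convex under the maximal-error criterion, and need not be under the average-error criterion.

Two questions are not settled here. Our optimality statements concern conditional error rates, and the level in Corollary 2.1 might be improvable for equiprobable symbols. We have also not treated the pairwise and bit error rates, which the conjecture of [3] includes.

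## REFERENCES

[1] S. Loyka, V. Kostina, F. Gagnon, "Error rates of the maximum-likelihood detector for arbitrary constellations: convex/concave behavior and applications," *IEEE Trans. Inf. Theory*, vol. 56, no. 4, 2010; arXiv:0911.3921.

[2] S. Loyka, V. Kostina, F. Gagnon, "On convexity of error rates in digital communications," *IEEE Trans. Inf. Theory*, vol. 59, no. 10, 2013; arXiv:1304.8102.

[3] S. Loyka, F. Gagnon, V. Kostina, "Error rates of capacity-achieving codes are convex," *Proc. IEEE ISIT*, 2010; arXiv:1004.2683.

[4] M. Azizoglu, "Convexity properties in binary detection problems," *IEEE Trans. Inf. Theory*, vol. 42, 1996.

[5] A. Rajan, C. Tepedelenlioglu, "A new representation for the symbol error rate," arXiv:1206.3189.

[6] A. Conti, D. Panchenko, S. Sidenko, V. Tralli, "Log-concavity property of the error probability with application to local bounds for wireless communications," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

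[7] A. Ehrhard, "Symétrisation dans l'espace de Gauss," *Math. Scand.*, vol. 53, pp. 281–301, 1983.

[8] C. Borell, "The Ehrhard inequality," *C. R. Math. Acad. Sci. Paris*, vol. 337, pp. 663–666, 2003.

[9] A. Eskenazis, G. Moschidis, "The dimensional Brunn–Minkowski inequality in Gauss space," arXiv:2004.07146.

[10] K.-W. Yang, "The Brunn–Minkowski inequality for the Gaussian measure," arXiv:2608.05390.

[11] G. V. Livshyts, "On a conjectural symmetric version of Ehrhard's inequality," arXiv:2103.11433.

[12] N. Korevaar, "Convex solutions to nonlinear elliptic and parabolic boundary value problems," *Indiana Univ. Math. J.*, vol. 32, 1983.

[13] A. U. Kennington, "Power concavity and boundary value problems," *Indiana Univ. Math. J.*, vol. 34, 1985.

[14] A. Prékopa, "On logarithmic concave measures and functions," *Acta Sci. Math. (Szeged)*, vol. 34, 1973.

[15] C. Borell, "The Brunn–Minkowski inequality in Gauss space," *Invent. Math.*, vol. 30, 1975.

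[16] G. Paouris, P. Valettas, "A Gaussian small deviation inequality for convex functions," arXiv:1611.01723.

[17] H. J. Landau, L. A. Shepp, "On the supremum of a Gaussian process," *Sankhyā Ser. A*, vol. 32, 1970.

[18] R. G. Gallager, *Information Theory and Reliable Communication*, Wiley, 1968.

## APPENDIX A: PROOF OF THEOREM 1

To a set $L\subset\mathbb R^n$ with $0<\mu(L)<1$ we attach the quantities

$$u=\mu(L),\qquad h=\Phi^{-1}(u),\qquad \mathbf p=\int_L\mathbf z\,d\mu,\qquad j=\int_L(n-|\mathbf z|^2)\,d\mu=\frac{d}{dA}\mu(AL)\Big|_{A=1}.$$

We abbreviate $\phi=\phi(h)$. Among sets of a given measure, a half-space maximizes $|\mathbf p|$, so $|\mathbf p|\le\phi$. For a half-space and for a centered ball of measure $u$, the values of $j$ are, respectively,

$$j_-(u)=h\phi,\qquad j_+(u)=2\Lambda g_n(\Lambda),\quad\text{where }\Lambda=G_n^{-1}(u).$$

If $\mathbb B$ is that ball, then $j_+-j=\int(1_{\mathbb B}-1_L)(\Lambda-|\mathbf z|^2)\,d\mu$. Hence $j<j_+(u)$ unless $L=\mathbb B$ almost everywhere.

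Step 1 builds a comparison function $B(u,j)$ from off-center balls. Step 2 derives a differential inequality for the largest second variation $V$ of the measure of a convex body. Steps 3 and 4 prove $V\le B$ by a maximum principle, and Step 5 deduces (3). Variables used as subscripts denote partial derivatives.

### Step 1. Off-center balls

Let $Z(y)$ be the mean of $e^{y\theta_1}$ over the unit sphere, and let $m=Z'/Z$. Since $Z$ is even and $(\ln Z)''>0$, both $m$ and $m'$ are positive for $y>0$. The equation $Z''+(n-1)Z'/y=Z$ gives

$$ym'=y(1-m^2)-(n-1)m. \tag{A1}$$

Consider $L=\mathbb B(a\mathbf e_1,R)$ with $a,R>0$, and evaluate $Z,m,m'$ at $y=aR$. Integrating over the boundary sphere, we find

$$u_R=S:=C_nR^{n-1}e^{-(R^2+a^2)/2}Z,\qquad u_a=-Sm,\qquad \mathbf p=Sm\,\mathbf e_1,\qquad j=S(R-am),$$

where $C_n>0$ is a constant. Define

$$k=n-1-R^2+a^2,\qquad N=S(R+am),\qquad c=1/N,\qquad B=kc,\qquad b=B-c.$$

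The vector field $X=R\partial_R-a\partial_a$ preserves $aR$, so

$$XS=kS,\quad Xu=N,\quad Xj=kj+N,\quad XN=kN+j,\quad Xk=-2(R^2+a^2). \tag{A2}$$

For $Y=m\partial_R+\partial_a$, identity (A1) gives $YS=-am'S$. Then

$$Yu=0,\qquad Yj=-2SaRm',\qquad YN=2Sm,\qquad Yk=2(a-Rm). \tag{A3}$$

At fixed $u$, therefore, $j$ decreases strictly with $a$, starting from $j_+(u)$ at $a=0$.

Suppose $a\to\infty$ while $u$ converges in $(0,1)$. Since $|\mathbf z-a\mathbf e_1|-a\to-z_1$, we have $R-a\to h$, and the ball tends to a half-space. It follows that

$$j\to j_-,\qquad Sm\to\phi,\qquad N=j+2aSm\sim2a\phi,\qquad B\to-h/\phi. \tag{A4}$$

Thus $(R,a)\mapsto(u,j)$ is a diffeomorphism onto $\{0<u<1,\ j_-(u)<j<j_+(u)\}$, and we regard $B,c,b$ as functions of $(u,j)$.

For $j\le j_-(u)$, set $c=0$ and $B=-h/\phi$. This extension is continuous by (A4), because approaching a point of the curve $j=j_-(u)$ forces $a\to\infty$.

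**Lemma 1:** On $\{j<j_+(u)\}$, the function $c$ is nondecreasing in $j$, and

$$c|j|\le1,\qquad B_j=-c^2,\qquad \lim_{j\uparrow j_+}B=\frac{n-1-\Lambda}{j_+}.$$

**Proof:** It suffices to consider $j>j_-$. Monotonicity follows from $YN>0>Yj$, and $|j|\le N$ is clear. By (A3) and (A1),

$$YB=2Sc^2\big[(a-Rm)(R+am)-km\big]=2Sc^2aRm'=-c^2\,Yj.$$

The limit is the value of $B$ at $a=0$. *Q.E.D.*

**Lemma 2:** Let $(u,j,\mathbf p)$ come from any set $L$ with $j_-(u)<j<j_+(u)$. Put

$$\alpha_1=B_{uu}+4bB_u+2Bb^2,\qquad \alpha_2=B_{uj}+2bB_j,\qquad \alpha_3=B_{jj}.$$

Then for every $\mathbf q\in\mathbb R^n$,

$$\alpha_1|\mathbf p|^2+2\alpha_2\,\mathbf p\cdot\mathbf q+\alpha_3|\mathbf q|^2\le4c(1-cj). \tag{A5}$$

**Proof:** Rotate so that $\mathbf p=|\mathbf p|\mathbf e_1$, and let $\mathbb B=\mathbb B(a\mathbf e_1,R)$ have the same $(u,j)$ as $L$. Then

$$0\le\int(1_{\mathbb B}-1_L)\big(R^2-|\mathbf z-a\mathbf e_1|^2\big)\,d\mu=2a\,(Sm-|\mathbf p|),$$

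so $|\mathbf p|\le Sm$.

Next, (A2) and $XB=B_u\,Xu-c^2Xj$ give

$$B_u=c^2\big[1-k^2-2(R^2+a^2)\big].$$

Let $\partial_a$ be taken at fixed $R$. We have $N_a=\partial_a(Xu)=Xu_a-u_a=(k-1)u_a$. Hence

$$\partial_ac=-bc\,u_a,\qquad \partial_aB=2ac-bB\,u_a,\qquad \partial_a(B_u)=-2bB_uu_a-4a(k+1)c^2.$$

By the chain rule,

$$\alpha_2u_a+\alpha_3j_a=\partial_a(-c^2)-2bc^2u_a=0,$$

and, since $b=(k-1)c$,

$$\begin{aligned}\alpha_1u_a+\alpha_2j_a&=\partial_a(B_u)+2bB_uu_a+2b\,(\partial_aB+bBu_a)\\&=-4a(k+1)c^2+4abc=-8ac^2.\end{aligned}$$

The left side of (A5) therefore equals

$$\alpha_3\Big|\mathbf q-\frac{j_a}{u_a}\mathbf p\Big|^2+\frac{8ac^2}{Sm}\,|\mathbf p|^2.$$

By Lemma 1, $\alpha_3\le0$. The second term is at most $8ac^2Sm=4c^2(N-j)=4c(1-cj)$. *Q.E.D.*

### Step 2. The second variation along the heat flow

Until the end of Step 4, let $K=K_0+\mathbb B(\mathbf 0,r)$, where $r>0$ and $K_0$ is a bounded convex polytope with nonempty interior. For $A,\tau>0$, put

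$$U(\mathbf x,A,\tau)=\mu\big((AK-\mathbf x)/\sqrt\tau\big).$$

This function is smooth. Let $\nabla$ and $\Delta$ act on $\mathbf x$, let $D$ denote the derivative in $(\mathbf x,A)$, and set

$$\tilde\nabla=\sqrt\tau\,\nabla,\qquad \mathcal L=\tau(2\partial_\tau-\Delta).$$

Then $\mathcal L$ annihilates $U$ and all its derivatives in $(\mathbf x,A)$.

All functions below are evaluated at $A=1$, and $u,h,\mathbf p,j$ refer to $L=(K-\mathbf x)/\sqrt\tau$. Thus

$$u=U,\qquad \mathbf p=\tilde\nabla U,\qquad j=DU[(\mathbf x,A)]=-\tau\Delta U,\qquad \mathcal Lj=2j. \tag{A6}$$

These identities also hold for general $A$, with $AK$ in place of $K$. Since $n\ge2$, the body $K$ is not a ball, so $j<j_+(u)$ everywhere.

**Lemma 3:** The maximum

$$V(\mathbf x,\tau)=\max\{U_{\zeta\zeta}:\ \zeta\in\mathbb R^{n+1},\ U_\zeta=1\}$$

exists and is smooth in $(\mathbf x,\tau)$. Moreover, $V\le-h/\phi$, and $U_{\zeta\zeta}\le VU_\zeta^2$ for all $\zeta$.

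**Proof:** By Ehrhard's inequality, $\Phi^{-1}(U)$ is concave in $(\mathbf x,A)$. That is, $U_{\zeta\zeta}\le-(h/\phi)U_\zeta^2$. Also $DU\ne0$, since dilating $K$ about an interior point increases $U$ to first order. It now suffices to show that $D^2U$ is negative definite on $\ker DU$, for then the maximizer exists and solves a nonsingular linear system with smooth coefficients.

Suppose $U_\zeta=U_{\zeta\zeta}=0$. Moving by $t\zeta$ replaces $L$ with $L_t=(1+t\alpha)L+t\mathbf v$, where $(\alpha,\mathbf v)$ vanishes only if $\zeta$ does. Let $f$ be any smooth function. For large $C$, the function $|\mathbf z|^2/2+sf(\mathbf z)+Cs^2$ is jointly convex for $s$ near $0$ and $\mathbf z$ in a fixed large ball. The set $\{(\mathbf z,t):\mathbf z\in L_t\}$ is convex for $t$ near $0$. By Prékopa's theorem,

$$\Psi(t,s)=\ln\int_{L_t}e^{-sf-Cs^2}\,d\mu$$

is concave near $(0,0)$.

Since $\Psi_{tt}(0,0)=0$, concavity forces $\Psi_{ts}(0,0)=0$. Writing $\varphi$ for the density of $\mu$, this says that

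$$\int_L\operatorname{div}\big(f\varphi\,(\alpha\mathbf z+\mathbf v)\big)\,d\mathbf z=0.$$

The choice $f\varphi=1$ gives $\alpha=0$, and then $f\varphi=\mathbf v\cdot\mathbf z$ gives $\mathbf v=\mathbf 0$. Hence $\zeta=0$. *Q.E.D.*

**Lemma 4:** At every point and for every $s\in\mathbb R$,

$$\mathcal LV\le4(V-s)\,\mathbf p\cdot\tilde\nabla V+2V(V-s)^2|\mathbf p|^2-4s+2s^2j. \tag{A7}$$

**Proof:** Fix $(\mathbf x_0,\tau_0)$, and let $\zeta$ be the maximizer there. The Lagrange condition is $D^2U[\zeta,\cdot]=V\,DU[\cdot]$. Together with the derivative of $-\tau\Delta U=DU[(\mathbf x,A)]$ along $\zeta$, it gives, at this point,

$$\tilde\nabla U_\zeta=V\mathbf p,\qquad -\tau\Delta U_\zeta=Vj+1.$$

Apply Lemma 3 to the varying direction $\zeta-s(\mathbf x-\mathbf x_0,0)$. The first and second derivatives of $U$ in that direction are

$$v=U_\zeta-s(\mathbf x-\mathbf x_0)\cdot\nabla U,$$

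$$w=U_{\zeta\zeta}-2s(\mathbf x-\mathbf x_0)\cdot\nabla U_\zeta+s^2\nabla^2U[\mathbf x-\mathbf x_0,\mathbf x-\mathbf x_0].$$

The function $Vv^2-w$ is nonnegative and vanishes at $(\mathbf x_0,\tau_0)$. Hence $\mathcal L(Vv^2-w)\le0$ there. At that point,

$$v=1,\qquad \tilde\nabla v=(V-s)\mathbf p,\qquad \mathcal Lv=-2sj,\qquad \mathcal Lw=-4s(Vj+1)+2s^2j,$$

$$\mathcal L(Vv^2)=\mathcal LV+2V\mathcal Lv-2V|\tilde\nabla v|^2-4\tilde\nabla V\cdot\tilde\nabla v.$$

Substitution gives (A7). *Q.E.D.*

Now regard $B=B(u,j)$ as a function of $(\mathbf x,\tau)$, and put $\mathbf q=\tilde\nabla j$. Where $j>j_-$, (A6) and Lemma 1 give

$$\mathcal LB=-2c^2j-B_{uu}|\mathbf p|^2-2B_{uj}\,\mathbf p\cdot\mathbf q-B_{jj}|\mathbf q|^2.$$

Since $\tilde\nabla B=B_u\mathbf p+B_j\mathbf q$, Lemma 2 yields

$$\mathcal LB\ge4b\,\mathbf p\cdot\tilde\nabla B+2Bb^2|\mathbf p|^2-4c+2c^2j.$$

Let $\psi=V-B$. Use (A7) with $s=c+\psi$, so that $V-s=b$, and subtract the last inequality. Wherever $j>j_-$, we obtain

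$$\mathcal L\psi\le4b\,\mathbf p\cdot\tilde\nabla\psi+\psi\,\big[\,2b^2|\mathbf p|^2-4(1-cj)+2j\psi\,\big]. \tag{A8}$$

### Step 3. Behavior at small times and at infinity

Define the continuous nonnegative functions

$$\kappa=c\,\phi,\qquad \delta=c\,(j-j_-).$$

**Lemma 5:** On $\mathbb R^n\times(0,1]$,

a) $|j-j_-|\le C\tau^{1/8}$, where $C$ depends only on $n$ and $r$;

b) $\kappa\to0$ and $\delta\to0$ along every sequence with $\tau\to0$ or $|\mathbf x|\to\infty$.

**Proof:** (a) The body $L$ is a union of balls of radius $\rho=r/\sqrt\tau$ and has a $C^1$ boundary. Rotate so that a boundary point nearest the origin is $d\mathbf e_1$, with outer normal $\mathbf e_1$, where $d$ may have either sign. Then

$$\mathbb B((d-\rho)\mathbf e_1,\rho)\subseteq L\subseteq H:=\{z_1\le d\}.$$

Every $\mathbf z\in H\setminus L$ satisfies $|\mathbf z|\ge|d|$ and lies outside this ball. Therefore

$$0\le2\rho(d-z_1)\le|\mathbf z-d\mathbf e_1|^2\le4|\mathbf z|^2.$$

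So $H\setminus L$ is covered by $\{|\mathbf z|^2>\sqrt\rho\}$ and a slab of width $2/\sqrt\rho$. By Markov's inequality, $\mu(H\setminus L)\le(n+1)/\sqrt\rho$.

The half-space $H'=\{z_1\le h\}\subseteq H$ has measure $u$, so $\mu(L\triangle H')\le2\mu(H\setminus L)$. Cauchy–Schwarz gives

$$|j-j_-|\le\sqrt{2n\,\mu(L\triangle H')}\le C\tau^{1/8}.$$

(b) We may assume $j>j_-$, since otherwise $\kappa=\delta=0$. Passing to subsequences, we may also assume that $h$ has a limit in $[-\infty,\infty]$.

*Case 1: the limit is finite.* Then $\mathbf x$ stays bounded, so $\tau\to0$. By (a) and the continuity of $c$, we get $c\to0$, and hence $\kappa,\delta\to0$.

*Case 2: $h\to+\infty$.* The normal and chi-square tail asymptotics give

$$j_-\sim h^2(1-u),\qquad j_+\sim\Lambda(1-u),\qquad h^2\sim\Lambda\sim-2\ln(1-u).$$

Since $j_-<j<j_+$, we have $j/j_-\to1$.

*Case 3: $h\to-\infty$.* Let $d_0$ be the distance from the origin to $L$. The nearest point of $L$ lies in a ball of radius $r$ contained in $L$. Thus, for a constant $C'>0$,

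$$C'e^{-(d_0+2r)^2/2}\le u\le e^{-h^2/2},$$

and so $d_0\ge|h|-O(1)$. Now $j_-<j\le u(n-d_0^2)$ and $j_-\sim-h^2u$. Again $j/j_-\to1$.

In Cases 2 and 3, the bound $c\le1/|j|$ gives $\kappa\le\phi/|j|\sim1/|h|\to0$ and $\delta\le|1-j_-/j|\to0$. *Q.E.D.*

### Step 4. The maximum principle

The next lemma refines Ehrhard's bound $V\le-h/\phi$.

**Lemma 6:** $V\le B(u,j)$ on $\mathbb R^n\times(0,1]$.

**Proof:** At a point where $\psi>0$, Lemmas 1 and 3 give $j>j_-$ and

$$0<\psi\le-\frac h\phi-B=\int_{j_-}^{j}c(u,t)^2\,dt\le c^2(j-j_-)=\frac{\kappa\delta}{\phi}. \tag{A9}$$

Put $\Theta=10(\delta+\kappa^2)(1+\delta)^2$. By Lemma 5(b), $\Theta<1/4$ outside a compact subset of $\mathbb R^n\times(0,1]$. On that subset $\Theta$ is bounded and $\tau$ is bounded away from zero. We can therefore fix $\lambda>0$ such that

$$\Theta<\tfrac14+2\lambda\tau\quad\text{on }\mathbb R^n\times(0,1]. \tag{A10}$$

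Suppose that $\psi$ is positive somewhere, and consider

$$\chi=\tau^{-1/8}e^{-\lambda\tau}\,W(u)\,\psi,\qquad W(u)=\phi^2.$$

Where $\chi>0$, (A9) and Lemma 5(a) give $\chi\le C\kappa^2$. By Lemma 5(b), $\chi$ attains a positive maximum. At the maximizer $j>j_-$, so $\chi$ is smooth nearby, and $\nabla\chi=0$ and $\mathcal L\chi\ge0$. This remains true if the maximum is at $\tau=1$. Since $\mathcal Lu=0$, at this point

$$\tilde\nabla\psi=-\psi\,\frac{W'}{W}\,\mathbf p,\qquad \frac{\mathcal L\psi}{\psi}\ge\frac14+2\lambda\tau-\Big(2\frac{W'^2}{W^2}-\frac{W''}{W}\Big)|\mathbf p|^2.$$

Combining these with (A8),

$$\frac14+2\lambda\tau\le\Gamma:=\Big[2\Big(b-\frac{W'}W\Big)^2-\frac{W''}W\Big]|\mathbf p|^2-4(1-cj)+2j\psi. \tag{A11}$$

We show that $\Gamma\le\Theta$. Write $b=-(h+\beta)/\phi$, so that $0\le\beta-\kappa\le\kappa\delta$ by (A9). Since $W'=-2h\phi$ and $W''=2(h^2-1)$,

$$\Gamma=\frac{|\mathbf p|^2}{\phi^2}\,(2-4h\beta+2\beta^2)-4(1-cj)+2j\psi.$$

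We have $cj=\kappa h+\delta$ and $c|j|\le1$. Hence $\kappa|h|\le1+\delta$, and $j\psi\le\delta$ by (A9).

The expression for $\Gamma$ is affine in $|\mathbf p|^2/\phi^2\in[0,1]$, so it suffices to check the two endpoints. At $0$ it is at most $2\delta$. At $1$ it equals

$$-2-4h(\beta-\kappa)+2\beta^2+4\delta+2j\psi\ \le\ 4\delta(1+\delta)+2\kappa^2(1+\delta)^2+6\delta.$$

Both bounds are at most $\Theta$. Thus (A11) contradicts (A10). *Q.E.D.*

### Step 5. Completion of the proof

Let $K$ be as in Step 2, with the origin in its interior, and put $F(t)=\mu(\sqrt t\,K)$. At $(\mathbf x,A,\tau)=(\mathbf 0,1,1)$ we have $U_A=j>0$, and

$$F'(1)=j/2,\qquad 4F''(1)=U_{AA}-j.$$

Lemmas 3 and 6 give $U_{AA}\le B(u,j)\,j^2$. By Lemma 1,

$$B(u,j)=\frac{n-1-\Lambda}{j_+}+\int_j^{j_+}c(u,t)^2\,dt\le\frac{n-1-\Lambda}{j_+}+\int_j^{j_+}\frac{dt}{t^2}=\frac{n-2-\Lambda}{j_+}+\frac1j.$$

Therefore

$$F''(1)\le\frac{n-2-\Lambda}{2\Lambda\,g_n(\Lambda)}\,F'(1)^2,\qquad \Lambda=G_n^{-1}(F(1)). \tag{A12}$$

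Now fix $i$ and $\gamma$, and apply (A12) to

$$K_l=\big(\sqrt\gamma\,\Omega_i\cap[-l,l]^n\big)+\mathbb B(\mathbf 0,1/l).$$

As $l\to\infty$, the indicators of these sets converge pointwise to that of $\sqrt\gamma\,\Omega_i$, whose measure lies in $(0,1)$. By (2), inequality (A12) passes to the limit $F(t)=P_{ci}(t\gamma)$. This is (3).

Finally, $P_{ci}=G_n(\Lambda_i)$ gives

$$g_n(\Lambda_i)\,\Lambda_i''=P_{ci}''-\frac{n-2-\Lambda_i}{2\Lambda_i\,g_n(\Lambda_i)}\,(P_{ci}')^2,$$

so (3) is equivalent to $\Lambda_i''\le0$. *Q.E.D.*
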